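\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{algorithm}{Algorithm}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\BB}{\mathcal{B}}
\title{Simultaneous Inference for Autocovariances at All Lags\\ under Fourth Moments and Summable Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Limit theorems for the maximum of the sample autocovariances of a dependent series restrict the lags to a power of the sample size below one. They also ask for more than four moments and for polynomially decaying dependence. This paper removes all three restrictions. A Gaussian approximation is proved for the maximum of sample autocovariances and autocorrelations over any non-degenerate set of lags, the full set included. It needs only uniformly integrable fourth powers and summable physical dependence coefficients, and it does not need stationarity. Examples show that neither assumption can be dropped. For weakly stationary series we obtain a Gumbel law for every diverging number of lags, and we determine exactly when the normalization conjectured by Wu is correct. The second-order wild bootstrap is shown to be consistent over the same range of lags.
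\end{abstract}

\section{Introduction}
A correlogram is read at many lags at once, so confidence bands and tests for it depend on the law of a maximum. For centered observations $X_1,\dots,X_T$ and $0\le j<T$, let
\[
\widehat\sigma_j=\frac1T\sum_{i=j+1}^TX_iX_{i-j},\qquad \widehat\rho_j=\widehat\sigma_j/\widehat\sigma_0,\qquad S_j=\sqrt T(\widehat\sigma_j-\E\widehat\sigma_j).
\]
We study $\max_{j\in\HH}|S_j|$, where $\HH\subset\{0,\dots,T-1\}$ may depend on $T$.

For a strictly stationary series, Wu \cite{Wu09} proved the central limit theorem at a fixed lag, assuming four moments and summable physical dependence coefficients. He conjectured a Gumbel limit for $\HH=\{1,\dots,d\}$ with $d\to\infty$. Jirak \cite{J11} confirmed this for linear processes and logarithmic $d$. Xiao and Wu \cite{XW} reached $d=O(T^\eta)$, $\eta<1$, for nonlinear processes with more than four moments and polynomially decaying dependence. They noted that their method does not seem to give a limit law over all lags. Related bootstrap methods are studied in \cite{BKM,HM}; see \cite{HPZ} for a recent account. For independent observations more is known. Schmidt \cite{Sch} found the first-order size of the maximum over all lags for random signs, and a Gumbel law over all lags for independent sequences is given in \cite[Section 9]{PSL}, using Koike's theorem on homogeneous sums \cite{Koike}.

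Zhang, Paparoditis and Politis \cite{ZPP} gave up strict stationarity. Their Theorems 2 and 4 (we use the numbering of the arXiv version) provide a Gaussian approximation and a consistent bootstrap. They assume eight moments, dependence tails of order $k^{-\alpha}$ with $\alpha>2$, and conditions which force $d=O(T^\beta)$ with $\beta<1/(20\alpha)<1/40$. General Gaussian approximations for high-dimensional time series \cite{ZW,CCW,JPW} do not reach the full range either. They need the dependence of the summands to decay, whereas the vector $(X_iX_{i-j})_{j\le d}$ has memory $d$ even for independent $X_i$.

One cannot hope for less than four moments, even if lag zero is left out.

\begin{example}\label{ex1}
Let the $X_i$ be i.i.d.\ and symmetric, with $\Pp(|X_i|>x)=x^{-m}$ for $x\ge1$ and $2<m<4$. Condition on $|X_1|,\dots,|X_T|$, and let $j$ be the distance between the positions of the two largest values. The products $X_iX_{i-j}$ have independent symmetric signs. So, with probability at least $1/2$, their sum is at least as large in modulus as the largest product, which is of order $T^{2/m}$. Hence $\max_{1\le j<T}|S_j|$ is at least of order $T^{2/m-1/2}$ with probability bounded away from zero. The maximum of the Gaussian vector with the same covariances is $O_p(\sqrt{\log T})$.
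\end{example}

This paper shows that Wu's assumptions for one lag suffice for all lags together, and that stationarity is not needed. The proof replaces $X_i$ by a bounded function of its most influential innovations. The resulting error in $S_j$ tends to zero, but possibly too slowly for the usual anti-concentration argument. The main new step (Lemma \ref{L2}) shows that the lags with a noticeable error are not those at which the maximum is attained.

Section \ref{s2} defines the class of processes and states the inequalities we need. Section \ref{s3} contains the Gaussian approximation and the Gumbel law. Section \ref{s4} treats the bootstrap, and Section \ref{s5} concludes. The proofs are in the appendices.

\medskip\noindent\textbf{Notation:} $|a|_q$ is the $\ell^q$ norm of a vector and $\|U\|_r$ the $L^r$ norm of a random variable. We write $a_+=\max(a,0)$, $\Phi$ for the standard normal distribution function, and $\bar\Phi=1-\Phi$. The Kolmogorov distance is $D(M,M')=\sup_x|\Pp(M\le x)-\Pp(M'\le x)|$. Limits are taken as $T\to\infty$. Positive constants $c,C$ do not depend on $T$, and $C$ may change from line to line.

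\section{Summably dependent random sequences}\label{s2}
Let $e=(e_k)_{k\in\mathbf Z}$ be independent, not necessarily identically distributed, and let $e^\dagger$ be an independent copy. For a function $U$ of $e$, let $U^{(k)}$ be its value when $e_k$ is replaced by $e_k^\dagger$. Put
\[
\Delta_kU=U-U^{(k)},\qquad V(U)=\sum_k(\Delta_kU)^2 .
\]
For a vector $F$, we write $V(F)$ for the vector with entries $V(F_j)$. For a sequence $U=(U_i)_{i\in\mathbf Z}$ of mean zero functions of $e$, define, following Wu \cite{Wu05},
\[
\delta_U(l)=\sup_i\|\Delta_{i-l}U_i\|_4,\qquad \Theta_U=\sum_{l\in\mathbf Z}\delta_U(l),\qquad \nu_U=\sup_i\|U_i\|_3 .
\]

\begin{definition}[Summable dependence]\label{D1}
Let $X_i=g_i(e)$ have mean zero, where $g_i$ and the law of $e$ may depend on $T$. We call $X$ summably dependent if $\sup_T\Theta_X<\infty$ and, as $r\to\infty$,
\begin{equation}\label{cond}
\sup_{T,i}\E X_i^4\mathbf 1\{|X_i|>r\}\to0,\qquad \sup_T\sum_{|l|>r}\delta_X(l)\to0 .
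\end{equation}
\end{definition}

\begin{remark}
For a fixed strictly stationary process the definition says only that $\E X_0^4<\infty$ and $\Theta_X<\infty$. Causality is not required. The $(m,\alpha)$-short range dependent variables of \cite{ZPP} with $m>4$ are summably dependent.
\end{remark}

In the next two lemmas the variables may also depend on a random element $\omega$, which is independent of $(e,e^\dagger)$ and is never resampled. ``Centered'' means square integrable with mean zero given $\omega$. The first lemma is a vector form of the Efron--Stein inequality, in the spirit of \cite{BBLM}.

\begin{lemma}\label{L1}
Let $F_1,\dots,F_p$ be centered and $2\le q<\infty$. With an absolute constant $C$,
\[
\E|F|_{2q}\le C\sqrt{q\,\E|V(F)|_q},\qquad \E|F|_\infty\le C\sqrt{\log(2p)\,\E|V(F)|_\infty}.
\]
\end{lemma}

\begin{lemma}\label{L2}
Let $G_j,R_j$, $j=1,\dots,p$, be centered and $2\le q<\infty$. Put $b^2=\E|V(G)|_\infty$ and $a^2=\E|V(R)|_q$. For all $y,t>0$,
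\[
\Pp\bigl(\exists j:\ |G_j|\ge y,\ |R_j|\ge t\bigr)\le C_q(1+b)^2\Bigl(\frac1y+\frac a{ty}\Bigr),
\]
where $C_q$ depends only on $q$.
\end{lemma}

The bound does not involve $p$. It says that $R_j$ is of order $a/y$ wherever $|G_j|\ge y$, although $|R|_\infty$ may be of order $a$.

We apply these lemmas to weighted sample cross-covariances. Let $\omega=(\omega_i)$ be weights with $\|\omega_i\|_6\le2$. Later they will be either constant or the bootstrap multipliers. For $0\le j<T$, put
\[
Q_j(U,W)=\frac1{\sqrt T}\sum_{i=j+1}^T\omega_i\,(U_iW_{i-j}-\E U_iW_{i-j}).
\]

\begin{lemma}\label{L3}
If $\Theta_U,\Theta_W<\infty$, there are nonnegative random variables $V'_j$ and $V''$ such that $V(Q_j(U,W))\le V_j'+V''$ for all $0\le j<T$, and
\[
\E|V'|_4\le C\Theta_U^2\Theta_W^2,\qquad \E V''\le C\Theta_U\Theta_W\min(\nu_U\Theta_W,\ \nu_W\Theta_U).
\]
The constant $C$ is absolute.
\end{lemma}

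Since $\nu_U\le\Theta_U$, Lemmas \ref{L1} and \ref{L3} give, for every nonempty set $\BB$ of lags,
\begin{equation}\label{max}
\E\max_{j}V(Q_j(U,W))\le C\Theta_U^2\Theta_W^2,\qquad
\E\max_{j\in\BB}|Q_j(U,W)|\le C\Theta_U\Theta_W\sqrt{\log(2|\BB|)}.
\end{equation}
In particular, the maximum of $|S_j|$ over all lags is $O_p(\sqrt{\log T})$. Xiao and Wu \cite{XW} obtained this order under more than four moments and polynomial decay.

The last lemma describes the approximating sequence. For real $n\ge1$ let $\psi(x)=\max(-n,\min(x,n))$, and define
\[
L=\{0\}\cup\{l:\delta_X(l)>1/n\},\qquad Y_i=\E[\psi(X_i)\mid e_{i-l},\,l\in L]-\E\psi(X_i),\qquad Z_i=X_i-Y_i .
\]

\begin{lemma}\label{L4}
If $X$ is summably dependent, then $|L|\le Cn$, $|Y_i|\le2n$, $\delta_Y\le\delta_X$ and $\nu_Z\le Cn^{-1/3}$. Moreover, $\sup_T\Theta_Z\to0$ as $n\to\infty$.
\end{lemma}

\section{Asymptotic distribution of the maximum over arbitrary sets of lags}\label{s3}
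Some lower bound on the variances is unavoidable, since $S_{T-1}$ consists of a single product. It is enough to impose one on a small part of the lags.

\begin{definition}[Non-degeneracy]
A random vector with $p\ge1$ coordinates is non-degenerate if, for a constant $c>0$ and all large $T$, at least $p^c$ of its coordinates have variance at least $c$.
\end{definition}

Write $\bar\sigma_j=\E\widehat\sigma_j$, $\bar\rho_j=\bar\sigma_j/\bar\sigma_0$ and $S^\rho_j=(S_j-\bar\rho_jS_0)/\bar\sigma_0$. If $X$ is weakly stationary, put $\sigma_h=\E X_iX_{i-h}$ and $\rho_h=\sigma_h/\sigma_0$. Then $\bar\sigma_j=(1-j/T)\sigma_j$.

\begin{theorem}\label{T1}
Let $X$ be summably dependent. Let $\HH\subset\{0,\dots,T-1\}$ and $\II\subset\{1,\dots,T-1\}$ be nonempty.

(i) If $(S_j)_{j\in\HH}$ is non-degenerate and $\xi$ is the centered Gaussian vector with the same covariances, then
\[
D\Bigl(\max_{j\in\HH}\sqrt T|\widehat\sigma_j-\bar\sigma_j|,\ \max_{j\in\HH}|\xi_j|\Bigr)\to0 .
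\]

(ii) If $\bar\sigma_0\ge c$, the vector $(S_j^\rho)_{j\in\II}$ is non-degenerate, and $\zeta$ is the centered Gaussian vector with the same covariances, then
\[
D\Bigl(\max_{j\in\II}\sqrt T|\widehat\rho_j-\bar\rho_j|,\ \max_{j\in\II}|\zeta_j|\Bigr)\to0 .
\]

(iii) If in addition $X$ is weakly stationary and
\begin{equation}\label{bias}
\max_{j\in\HH}j|\sigma_j|\sqrt{\log(2|\HH|)/T}\to0,
\end{equation}
then $\bar\sigma_j$ may be replaced by $\sigma_j$ in (i). If \eqref{bias} holds for $\II$, then $\bar\rho_j$ may be replaced by $\rho_j$ in (ii).
\end{theorem}

\begin{remark}
Condition \eqref{bias} concerns only the deterministic bias of $\widehat\sigma_j$. It holds for every $\HH$ if $\sigma_j=o((j\log j)^{-1/2})$ as $j\to\infty$, uniformly in $T$. Under the dependence assumption of \cite{ZPP} one has $\sigma_j=O(j^{-\alpha})$ with $\alpha>2$, so \eqref{bias} is automatic. Theorem \ref{T1} therefore extends their Theorem 2 from fewer than $T^{1/40}$ lags to all lags. The covariances here are the exact ones; for large lags the end effects are not negligible.
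\end{remark}

For weakly stationary series the approximating law is explicit. Put
\[
v_j=\frac1T\sum_{h\in\mathbf Z}(T-j-|h|)_+\,\sigma_h^2,\qquad 0\le j<T .
\]

\begin{theorem}\label{T2}
Let $X$ be summably dependent and weakly stationary, with $\sigma_0\ge c$.

(i) Suppose that $|\HH|\to\infty$ and that at least $|\HH|^c$ lags in $\HH$ are at most $(1-c)T$. Then $(S_j)_{j\in\HH}$ is non-degenerate, and
\[
\sup_{x\ge0}\Bigl|\Pp\Bigl(\max_{j\in\HH}|S_j|\le x\Bigr)-\prod_{j\in\HH}\bigl(2\Phi(x/\sqrt{v_j})-1\bigr)\Bigr|\to0 .
\]

(ii) Let $d\to\infty$ with $d\le T-1$, and put $N=\dfrac{T}{\log d}\bigl(1-e^{-d\log d/T}\bigr)$. For every real $x$,
\[
\Pp\Bigl(\max_{1\le j\le d}S_j^2/v_0\le2\log N-\log(\pi\log N)+2x\Bigr)\to\exp(-e^{-x}).
\]
\end{theorem}

\begin{remark}
For $d=T-1$ the effective number of lags is $N\sim T/\log T$. The law conjectured in \cite{Wu09} and proved in \cite{XW} has $d$ in place of $N$, and $\beta=\sum_h\sigma_h^2$ in place of $v_0$. Both replacements raise the threshold, by $(2+o(1))v_0\log(d/N)+(2+o(1))(\beta-v_0)\log d+o(1)$ in total. Hence, under the assumptions of Theorem \ref{T2}, the conjectured law holds if and only if
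\[
d\log d=o(T)\qquad\text{and}\qquad \log d\,\sum_h\min(1,|h|/T)\,\sigma_h^2\to0 .
\]
\end{remark}

Example \ref{ex1} shows that the moment order in Definition \ref{D1} is the least possible. The other requirements cannot be dropped either.

\begin{example}
Let $\HH=\{0\}$, and let $s_i$ be independent symmetric signs, independent of the other variables below.

(a) Let $X_i=s_i(1+\sqrt TB_i)^{1/2}$ with independent Bernoulli$(1/T)$ variables $B_i$. Only the first condition in \eqref{cond} fails, and $S_0=\sum_{i\le T}B_i-1$ has a centered Poisson limit.

(b) Let $z_i$ be i.i.d.\ standard normal and $W_{i,N}=\sin(N^{-1/2}\sum_{l=1}^Nz_{i-l})$. For $T\ge4$ let $X_i=s_i(1+T^{-1/2}W_{i,T})^{1/2}$. This is a bounded white noise with $\delta_X(l)\le C/T$ for $1\le l\le T$, so only the second condition in \eqref{cond} fails. Here $S_0=T^{-1}\sum_{i\le T}W_{i,T}$ lies in $[-1,1]$. Its variance is bounded below, since $\E W_{i,T}W_{i+h,T}=e^{-1}\sinh(1-h/T)$ for $0\le h\le T$. So the Gaussian approximation fails.

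(c) Let $\ell(l)\uparrow\infty$ arbitrarily slowly, and let $X_i=s_i(1+\sum_r r!\,N_r^{-1/2}W_{i,N_r})^{1/2}$. If $N_r$ grows fast enough, this is a fixed bounded stationary process with $\delta_X(l)=O(\ell(l)/l)$. For $T=N_r$, the terms with $r'<r$ contribute $O((r-1)!)$ to $S_0$ in $L^2$, and those with $r'>r$ contribute $O(1)$. Thus $S_0/r!$ differs from the variable in (b) by $o(1)$ in $L^2$, and the approximation fails again.
\end{example}

\section{Bootstrap based inference}\label{s4}
We use the second-order wild bootstrap of \cite{ZPP}, which builds on Shao's dependent wild bootstrap \cite{Shao}. Let $K:\mathbf R\to[0,1]$ be even, continuous, positive definite, integrable and nonincreasing on $[0,\infty)$, with $K(0)=1$.

\begin{algorithm}[Second-order wild bootstrap \cite{ZPP}]
Choose a bandwidth $k_T$. Independently of $e$, draw centered jointly normal $\varepsilon_1,\dots,\varepsilon_T$ with $\E\varepsilon_i\varepsilon_{i'}=K((i-i')/k_T)$. Compute
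\[
\widehat\sigma_j^*=\widehat\sigma_j+\frac1T\sum_{i=j+1}^T(X_iX_{i-j}-\widehat\sigma_j)\varepsilon_i,\qquad\widehat\rho^*_j=\widehat\sigma^*_j/\widehat\sigma^*_0 .
\]
Use the conditional quantiles of $\max_{\HH}\sqrt T|\widehat\sigma^*_j-\widehat\sigma_j|$ and $\max_{\II}\sqrt T|\widehat\rho^*_j-\widehat\rho_j|$ as critical values.
\end{algorithm}

Let $\Pp^*$ denote probability with respect to the multipliers only.

\begin{theorem}\label{T3}
Let $X$ be summably dependent and weakly stationary, with $\sigma_0\ge c$. Let $\HH\subset\{0,\dots,T-1\}$ satisfy \eqref{bias}, and let $(S_j)_{j\in\HH}$ be non-degenerate. Suppose that
\begin{equation}\label{band}
k_T\to\infty,\qquad k_T|\HH|^c=o(T),\qquad \log(2|\HH|)\sum_h\bigl(1-K(h/k_T)\bigr)\sigma_h^2\to0 .
\end{equation}
Then
\[
\sup_x\Bigl|\Pp^*\Bigl(\max_{j\in\HH}\sqrt T|\widehat\sigma^*_j-\widehat\sigma_j|\le x\Bigr)-\Pp\Bigl(\max_{j\in\HH}\sqrt T|\widehat\sigma_j-\sigma_j|\le x\Bigr)\Bigr|=o_p(1).
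\]
The same holds for the autocorrelations if \eqref{bias} and \eqref{band} hold for $\II$ and $(S^\rho_j)_{j\in\II}$ is non-degenerate.
\end{theorem}

\begin{remark}
The bandwidth may be far smaller than the largest lag. For a white noise, \eqref{bias} and the last condition in \eqref{band} are void. So all $T-1$ autocovariances can be tested together, with any $k_T\to\infty$ such that $k_T\le T^{1-c}$. For the processes and kernels of \cite{ZPP} the sum in \eqref{band} is $O(1/k_T)$, so any bandwidth with $\log T\ll k_T\le T^{1-c}$ works for all lags. Their Theorem 4 needs $k_T=o(\sqrt T)$, and $k_T$ must exceed a high power of the largest lag.
\end{remark}

\section{Conclusions}\label{s5}
Four moments and summable dependence give the Gaussian approximation for the whole correlogram, and under weak stationarity they give its extreme value law. The bootstrap needs, in addition, only that the biases of the estimator and of the kernel be negligible. We have not obtained rates of convergence. Nor have we treated the general linear combinations of \cite[Theorem 1]{ZPP} or autoregressive fits of growing order.

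\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Appendix: Preliminary results}

\paragraph{Martingale inequalities.}
Let $\mathcal F_k=\sigma(\omega,e_s:s\le k)$ and $P_kU=\E[U|\mathcal F_k]-\E[U|\mathcal F_{k-1}]$. Then $U-\E[U|\omega]=\sum_kP_kU$ and $P_kU=\E[\Delta_kU|\mathcal F_k]$, so $\|P_kU\|_r\le\|\Delta_kU\|_r$. Real martingale differences satisfy $\|\sum d_k\|_r^2\le(r-1)\sum\|d_k\|_r^2$ for $r\ge2$ \cite{Rio}. Hence
\begin{equation}\label{rio}
\|U-\E[U|\omega]\|_r^2\le(r-1)\sum_k\|\Delta_kU\|_r^2 .
\end{equation}
If $\|\Delta_kU_i\|_r\le c(i-k)$ for a sequence $c(\cdot)$, then Young's inequality gives, for fixed numbers $w_i$,
\begin{equation}\label{sum}
\Bigl\|\sum_iw_i(U_i-\E U_i)\Bigr\|_r\le\sqrt r\,|w|_2\sum_lc(l).
\end{equation}
For a mean zero sequence $U$, the expansion in the $P_k$ also gives $\nu_U\le\sup_i\|U_i\|_4\le\Theta_U$ and
\begin{equation}\label{cov}
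|\E U_iU_{i-h}|\le g_U(h):=\sum_l\delta_U(l)\delta_U(l-h),\qquad\sum_hg_U(h)=\Theta_U^2 .
\end{equation}
Martingale differences with values in $L^4[0,1]$ satisfy $\E\|\sum d_k\|_{L^4}^2\le C\sum\E\|d_k\|_{L^4}^2$; see \cite[Section 2]{Pin}, applied to real and imaginary parts.

\paragraph{Gaussian facts.}
For $h:\mathbf R^p\to\mathbf R$ let $h_r=\sup_z\sum_{j_1,\dots,j_r}|\partial_{j_1}\cdots\partial_{j_r}h(z)|$. Let $\xi,\xi'$ be centered Gaussian vectors with at most $p$ coordinates.
\begin{itemize}
\item[(G1)] If all variances are at most $b^2$, then $\E|\xi|_\infty\le b\sqrt{2\log2p}$, and $\Pp(|\xi|_\infty>b\sqrt{3\log p})\to0$ as $p\to\infty$. If there are $p$ independent coordinates with variances at least $b^2$, then $\Pp(|\xi|_\infty\ge b\sqrt{\log p})\to1$.
\item[(G2)] If all variances are at least $b^2$, then $\Pp(||\xi|_\infty-x|\le\eta)\le C\eta\sqrt{\log 2p}/b$. This is Nazarov's inequality \cite[Lemma A.1]{CCK17}.
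\item[(G3)] For $x\in\mathbf R$ and $\eta>0$ there is a function $h$ with $\mathbf 1\{|z|_\infty\le x\}\le h(z)\le\mathbf 1\{|z|_\infty\le x+\eta\}$ and $h_r\le C(\log(2p)/\eta)^r$ for $r=2,3$. Moreover, for any smooth $h$, $|\E h(\xi)-\E h(\xi')|\le h_2\max_{j,j'}|\E\xi_j\xi_{j'}-\E\xi'_j\xi'_{j'}|$. See \cite{CCK13} and \cite[Appendix A]{ZPP}.
\item[(G4)] For $u\ge0$ and $s\ge1$, $\bar\Phi(su)\le\bar\Phi(u)e^{-(s^2-1)u^2/2}$. The ratio of the two sides tends to one if $u\to\infty$ and $s\to1$.
\end{itemize}

\paragraph{Poisson approximation.}
Let each of finitely many events $A_j$ be independent of the family $\{A_{j'}:j'\notin N_j\}$, where $j\in N_j$. Put $\lambda=\sum_j\Pp(A_j)$. By \cite[Theorem 1]{AGG},
\begin{equation}\label{agg}
\Bigl|\Pp\Bigl(\bigcap_jA_j^c\Bigr)-e^{-\lambda}\Bigr|\le\frac1\lambda\sum_j\Bigl(\sum_{j'\in N_j}\Pp(A_j)\Pp(A_{j'})+\sum_{j'\in N_j\setminus\{j\}}\Pp(A_j\cap A_{j'})\Bigr).
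\end{equation}

\paragraph{Comparing maxima.}
Let $p\to\infty$. Write $M\approx M'$ if $M-M'=o_p(1/\sqrt{\log p})$. Call $M$ \emph{large} if $\Pp(M\ge c\sqrt{\log p})\to1$ for some $c>0$. Call $M$ \emph{regular} if it is large and $\sup_x\Pp(|M-x|\le\eta_T)\to0$ whenever $\eta_T=o(1/\sqrt{\log p})$.

\begin{lemma}\label{A1}
Consider vectors with at most $p$ coordinates.

(i) Let $M$ be regular. If $M\approx M'$, then $D(M,M')\to0$. If $D(M,M')\to0$, then $M'$ is regular.

(ii) If $\xi$ is centered Gaussian with bounded variances and $|\xi|_\infty$ is large, then $|\xi|_\infty$ is regular.

(iii) Suppose that $|F|_\infty$ is large, that $\max_{j\in\BB}(|F_j|+|F'_j|)=o_p(\sqrt{\log p})$, and that $\max_{j\notin\BB}|F_j-F'_j|=o_p(1/\sqrt{\log p})$. Then $|F|_\infty\approx|F'|_\infty$.

(iv) If $|\xi|_\infty$ is regular, then $D(|F|_\infty,|\xi|_\infty)\le o(1)+\sup_h|\E h(F)-\E h(\xi)|$. The supremum is over bounded $h$ with $h_2,h_3\le C\log^6p$, and the $o(1)$ term does not depend on $F$.
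\end{lemma}
\begin{proof}
Part (i) follows from the definitions. In (ii), by (G1), the coordinates whose variance is below a small constant can be removed without changing the maximum, with probability tending to one. Apply (G2) to the others. In (iii), with probability tending to one both maxima are attained outside $\BB$. For (iv), use (G3) with $\eta=1/\log p$.
\end{proof}

\paragraph{A covariance inequality.}
The next lemma rests on a resampling formula for covariances. Forms of that formula appear in \cite{Chat,DH}; we include its short proof.

\begin{lemma}\label{A2}
Let $F_1,\dots,F_p$ be centered, and let $f_1,\dots,f_p\ge0$ be functions of $(e,\omega)$. Put $N=(1+|f|_2^2)^{1/2}$ and $u_j=f_j/N$. For $2\le q\le\infty$, with an absolute constant $C$,
\[
\Bigl|\E\sum_jF_ju_j^{2-1/q}\Bigr|\le C\bigl(\E|V(F)|_q\bigr)^{1/2}\Bigl(\E\,N^{-2}\sum_{j,k}(\Delta_kf_j)_+^2\Bigr)^{1/2}.
\]
\end{lemma}
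\begin{proof}
Let $e'$ be a further independent copy of $e$, and let $B_k$ be independent Bernoulli$(s)$ variables. Put $\tilde e_k=e_k$ if $B_k=1$ and $\tilde e_k=e'_k$ otherwise. Let $\tilde\Delta_kU$ and $\tilde V(U)$ be $\Delta_kU$ and $V(U)$ evaluated at $(\tilde e,e^\dagger)$. This pair has the same law as $(e,e^\dagger)$.

Given $\omega$, let $U=\sum_AU_A$ and $W=\sum_AW_A$ be Hoeffding decompositions, indexed by the finite sets $A\subset\mathbf Z$. Thus $U_A$ depends only on $(e_k)_{k\in A}$ and has mean zero in each of these variables. Terms with different index sets are orthogonal. A term with index $A\ni k$ contributes only if $B_l=1$ for all $l\in A$. Hence
\[
\E[B_k\tilde\Delta_kU\,\Delta_kW\mid\omega]=2\sum_{A\ni k}s^{|A|}\,\E[U_AW_A\mid\omega].
\]
Since $\int_0^1|A|s^{|A|-1}ds=1$ for $A\ne\emptyset$, we get
\[
\Cov(U,W\mid\omega)=\int_0^1\frac1{2s}\sum_k\E[B_k\tilde\Delta_kU\,\Delta_kW\mid\omega]\,ds .
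\]

Take $U=F_j$ and $W=u_j^{2-1/q}$. Then $|\Delta_kW|\le2\bigl(u_j^{1-1/q}+(u_j^{(k)})^{1-1/q}\bigr)|\Delta_ku_j|$. On $\{B_k=1\}$, exchanging $e_k$ and $e_k^\dagger$ exchanges $u_j$ and $u_j^{(k)}$, and it preserves $|\tilde\Delta_kF_j|$ and $|\Delta_ku_j|$. So the left side of the lemma is at most
\[
\int_0^1\frac2s\sum_{j,k}\E\bigl[|\tilde\Delta_kF_j|\,u_j^{1-1/q}\,B_k|\Delta_ku_j|\bigr]ds
\le\int_0^1\frac2s\Bigl(\E\sum_ju_j^{2-2/q}\tilde V(F_j)\Bigr)^{1/2}\Bigl(s\sum_k\E|\Delta_ku|_2^2\Bigr)^{1/2}ds .
\]
Since $|u|_2\le1$, H\"older's inequality gives $\sum_ju_j^{2-2/q}\tilde V(F_j)\le|\tilde V(F)|_q$. The vector $u$ is part of the unit vector $(1,f)/N$, so $|\Delta_ku|_2\le2|\Delta_kf|_2/\max(N,N^{(k)})$. By the same exchange, $\E|\Delta_ku|_2^2\le8\,\E N^{-2}\sum_j(\Delta_kf_j)_+^2$. Finally, $s^{-1/2}$ is integrable.
\end{proof}

\section{Proofs of the results of Section \ref{s2}}

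\begin{proof}[Proof of Lemma \ref{L1}]
Fix $t>0$ and apply Lemma \ref{A2} with $f_j=((F_j)_+/t)^q$. By convexity, $(\Delta_kf_j)_+\le qf_j^{1-1/q}|\Delta_kF_j|/t$. By H\"older's inequality,
\[
N^{-2}\sum_{j,k}(\Delta_kf_j)_+^2\le q^2t^{-2}N^{-2}|f|_2^{2-2/q}|V(F)|_q\le q^2t^{-2}|V(F)|_q .
\]
On the other hand,
\[
\sum_jF_ju_j^{2-1/q}=t(N^2-1)N^{-2+1/q}\ge tN^{1/q}-t\ge|F_+|_{2q}-t .
\]
Hence $\E|F_+|_{2q}\le t+Cq\,\E|V(F)|_q/t$. Optimize over $t$, and repeat the argument for $-F$. For the second inequality take $q=2+\log p$, for which $|V(F)|_q\le e|V(F)|_\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
Put $r_j=|R_j|/t$, $\chi_j=\exp(-(y-|G_j|)_+)$ and $f_j=r_j^q\chi_j$. For nonnegative numbers, $(xz-x'z')_+\le z(x-x')_++x(z-z')_+$. Also $\chi_j\le1$ and $(\Delta_k\chi_j)_+\le\chi_j|\Delta_kG_j|$. Therefore
\[
(\Delta_kf_j)_+\le qf_j^{1-1/q}|\Delta_kR_j|/t+f_j|\Delta_kG_j| ,
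\]
and, as in the preceding proof, $\E N^{-2}\sum_{j,k}(\Delta_kf_j)_+^2\le2q^2a^2/t^2+2b^2$.

Apply Lemma \ref{A2}, with its exponent equal to $\infty$, to $F_j=|G_j|-\E[|G_j|\mid\omega]$. We have $V(F_j)\le V(G_j)$. The conditional form of \eqref{rio} gives $\E[G_j^2|\omega]\le\E[|V(G)|_\infty\mid\omega]$, so $\E\max_j\E[|G_j|\mid\omega]\le b$. Thus
\begin{equation}\label{sel}
\E\sum_ju_j^2|G_j|\le b+Cb\,(qa/t+b).
\end{equation}
Let $\mathcal E$ be the event in the lemma and let $\mathcal E'=\{|R|_{2q}\le te^{y/(2q)}\}$. On $\mathcal E$, some $j$ with $|G_j|\ge y$ has $f_j\ge1$. On $\mathcal E'$,
\[
\sum_{j:|G_j|<y/2}f_j^2\le e^{-y}\sum_jr_j^{2q}\le1 .
\]
So on $\mathcal E\cap\mathcal E'$ the indices with $|G_j|\ge y/2$ have total weight $\sum u_j^2\ge1/3$. Hence $(y/6)\,\Pp(\mathcal E\cap\mathcal E')$ is at most the right side of \eqref{sel}. By Lemma \ref{L1}, $\mathcal E'$ fails with probability at most $C\sqrt q\,ae^{-y/(2q)}/t\le C_qa/(ty)$.
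\end{proof}

\begin{proof}[Proof of Lemma \ref{L3}]
Set $U_i=W_i=\omega_i=0$ for $i\notin\{1,\dots,T\}$. Then $\sqrt T\Delta_kQ_j=A_{kj}+B_{kj}-C_{kj}$, where
\[
A_{kj}=\sum_i\omega_i(\Delta_kU_i)W_{i-j},\quad B_{kj}=\sum_i\omega_iU_i\Delta_kW_{i-j},\quad C_{kj}=\sum_i\omega_i\Delta_kU_i\,\Delta_kW_{i-j}.
\]
It suffices to treat the three sums of squares separately. For the last one,
\[
\frac1T\sum_{j,k}\E C_{kj}^2\le\frac1T\sum_k\E\Bigl(\sum_i|\omega_i\Delta_kU_i|\Bigr)^2\Bigl(\sum_i|\Delta_kW_i|\Bigr)^2
\le\frac{C\Theta_W^2}T\sum_k\Bigl(\sum_{i=1}^T\delta_U(i-k)\Bigr)^2\le C\Theta_U^2\Theta_W^2 .
\]
As $|\cdot|_4\le|\cdot|_1$, this term can be included in $V'_j$.

Next write $B_{kj}=\sum_l\alpha_{kl}\beta_{k+l+j}$, with $\alpha_{kl}=\Delta_kW_{k+l}$ and $\beta_i=\omega_iU_i$. For fixed $l,l'$ put
\[
x_k=\alpha_{kl}\alpha_{kl'},\qquad m_k=\E[\beta_{k+l}\beta_{k+l'}\mid\omega],\qquad z_k=\beta_{k+l}\beta_{k+l'}-m_k .
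\]
Each of these sequences vanishes outside a fixed set of at most $T$ indices, and
\begin{equation}\label{split}
\frac1T\sum_kB_{kj}^2=\frac1T\sum_{l,l'}\sum_kx_kz_{k+j}+\frac1T\sum_{l,l'}\sum_kx_km_{k+j}.
\end{equation}

\emph{First term of \eqref{split}.} Let $\hat z(\lambda)=\sum_kz_ke^{2\pi\mathrm ik\lambda}$ for $\lambda\in[0,1]$, and define $\hat x$ likewise. By the inequalities of Hausdorff--Young and H\"older, the $\ell^4$ norm of $j\mapsto\sum_kx_kz_{k+j}$ is at most $\|\hat x\hat z\|_{L^{4/3}}\le|x|_2\|\hat z\|_{L^4}$. We have $\E|x|_2^2\le CT\delta_W(l)^2\delta_W(l')^2$. Moreover,
\[
\|P_sz_k\|_2\le C\Theta_U\bigl(\delta_U(k+l-s)+\delta_U(k+l'-s)\bigr),\qquad\|P_s\hat z\|_{L^4}\le\sum_k|P_sz_k| .
\]
The $L^4$-valued martingale inequality and Young's inequality give
\[
\E\|\hat z\|_{L^4}^2\le C\sum_s\Bigl(\sum_k\|P_sz_k\|_2\Bigr)^2\le CT\Theta_U^4 .
\]
Apply the Cauchy--Schwarz inequality and sum over $l,l'$. The first term of \eqref{split} has expected $\ell^4$ norm at most $C\Theta_U^2\Theta_W^2$. We include its modulus in $V'_j$.

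\emph{Second term of \eqref{split}.} Put $\bar\omega=(T^{-1}\sum_i\omega_i^6)^{1/6}$ and $\eta_l=(T^{-1}\sum_k|\Delta_kW_{k+l}|^3)^{1/3}$. By \eqref{cov} and H\"older's inequality, this term is at most
\[
\bar\omega^2\sum_{l,l'}\min\bigl(g_U(l-l'),\nu_U^2\bigr)\eta_l\eta_{l'}
\]
for every $j$. We include this bound in $V''$. Here $\bar\omega$ is independent of the $\eta_l$, $\E\bar\omega^2\le4$ and $\|\eta_l\|_2\le\min(\delta_W(l),2\nu_W)$. So its expectation is at most $4\min(\nu_U^2\Theta_W^2,\ 2\nu_W\Theta_W\Theta_U^2)$. This has the required form, because $\nu_U\le\Theta_U$.

For $A_{kj}$ take $\alpha_{kl}=\omega_{k+l}\Delta_kU_{k+l}$ and $\beta_i=W_i$, and replace $j$ by $-j$. The same estimates hold with $U$ and $W$ exchanged.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L4}]
The bounds on $|L|$ and $|Y_i|$ are immediate. If $l\in L$ and $k=i-l$, then $\Delta_kY_i$ is a conditional expectation of $\Delta_k\psi(X_i)$. If $l\notin L$, it is zero. Hence $\delta_Y\le\delta_X$. Now write
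\[
Z_i=\bigl(X_i-\psi(X_i)+\E\psi(X_i)\bigr)+\bigl(\psi(X_i)-\E[\psi(X_i)\mid e_{i-l},\,l\in L]\bigr).
\]
The first bracket has $L^3$ norm at most $2(\E X_i^4/n)^{1/3}$, and its $L^4$ norm tends to zero uniformly by \eqref{cond}. To the second bracket apply \eqref{rio}, with $(e_{i-l})_{l\in L}$ in the role of $\omega$. Its squared $L^4$ norm is at most $3\sum_{l\notin L}\delta_X(l)^2\le3\Theta_X/n$. Thus $\nu_Z\le Cn^{-1/3}$ and $z_n:=\sup_{T,i}\|Z_i\|_4\to0$. Finally $\delta_Z(l)\le2\min(z_n,\delta_X(l))$, so for every $r$,
\[
\Theta_Z\le2(2r+1)z_n+2\sum_{|l|>r}\delta_X(l).
\]
Let $n\to\infty$ and then $r\to\infty$.
\end{proof}

\section{Proofs of the results of Section \ref{s3}}
Throughout, $p=|\HH|$ (or $|\II|$), and vectors are indexed by this set. It suffices to prove each convergence along subsequences, so we may assume that $p$ is constant or that $p\to\infty$. Put
\[
S^\omega_j=Q_j(X,X),\qquad G^\omega_j=Q_j(Y,Y),\qquad R^\omega_j=S_j^\omega-G_j^\omega=Q_j(Z,X)+Q_j(Y,Z).
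\]
We omit the superscript when $\omega\equiv1$. By \eqref{rio} and \eqref{max}, and by \eqref{sum} applied given $\omega$,
\begin{equation}\label{var}
\E(R_j^\omega)^2\le C\Theta_Z^2,\qquad\E(S^\omega_j)^2+\E(G_j^\omega)^2\le C(1-j/T).
\end{equation}
Let $\xi^G$ be the centered Gaussian vector with the covariances of $G$.

\begin{lemma}\label{C1}
For bounded $h$ with bounded derivatives up to order three,
\[
|\E h(G)-\E h(\xi^G)|\le C\bigl(h_2\sqrt{\log2p}+h_3\bigr)\,n^{10}/\sqrt T .
\]
\end{lemma}
\begin{proof}
We use Stein's method in the manner of \cite{Chat}, with the interpolation of \cite{CCK13}. For fixed $j$, each product $Y_iY_{i-j}$ is bounded by $4n^2$ and involves at most $2|L|$ innovations. Each innovation enters at most $2|L|$ of these products. Hence $|\Delta_kG_j|$ and $|P_kG_j|$ are at most $Cn^3/\sqrt T$. Both vanish unless $k\in\{1,\dots,T\}-L$, a set with at most $CTn$ elements.

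For square integrable $W$ we have $\E[P_kG_j\,W^{(k)}]=0$, and so $\E G_jW=\sum_k\E[P_kG_j\,\Delta_kW]$. In particular, $\Gamma_{jj'}=\sum_kP_kG_j\,\Delta_kG_{j'}$ has mean $\E G_jG_{j'}$. Changing one pair $(e_s,e_s^\dagger)$ affects at most $8|L|^2$ summands of $\Gamma_{jj'}$, so it changes $\Gamma_{jj'}$ by at most $Cn^8/T$. Apply \eqref{rio} to these pairs with $r=2+\log p$. This gives
\[
\E\max_{j,j'}|\Gamma_{jj'}-\E\Gamma_{jj'}|\le Cn^9\sqrt{\log(2p)/T}.
\]

Take $\xi^G$ independent of $(e,e^\dagger)$ and put $H_s=\sqrt sG+\sqrt{1-s}\,\xi^G$. Gaussian integration by parts gives
\[
2\frac{d}{ds}\E h(H_s)=s^{-1/2}\sum_j\E[G_j\partial_jh(H_s)]-\sum_{j,j'}\E\Gamma_{jj'}\,\E\partial_j\partial_{j'}h(H_s).
\]
Use the identity above with $W=\partial_jh(H_s)$, and expand $\Delta_kW$ by Taylor's formula. The first term becomes $\sum_{j,j'}\E[\Gamma_{jj'}\partial_j\partial_{j'}h(H_s)]$, with an error of at most
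\[
h_3\sum_k\E|P_kG|_\infty|\Delta_kG|_\infty^2\le Ch_3n^{10}/\sqrt T .
\]
Integrating over $s\in[0,1]$ proves the lemma.
\end{proof}

Let $\Lambda=L-L$, $\Lambda_2=\Lambda+\Lambda$ and $\gamma(i,i')=\E Y_iY_{i'}$. Both sets are symmetric, $\Lambda\subset\Lambda_2$, and $|\Lambda_2|\le Cn^4$. The variables $Y_i$ and $Y_{i'}$ share no innovation unless $i-i'\in\Lambda$.

\begin{lemma}\label{C2}
If $j,j'\notin\Lambda_2$, then
\[
\Cov(Y_iY_{i-j},Y_{i'}Y_{i'-j'})=\gamma(i,i')\gamma(i-j,i'-j')+\gamma(i,i'-j')\gamma(i-j,i').
\]
The first term vanishes unless $j-j'\in\Lambda_2$, and the second unless $j+j'\in\Lambda_2$.
\end{lemma}
\begin{proof}
Join two of the four factors if their indices differ by an element of $\Lambda$. The two factors of one product are not joined, and no factor is joined to both factors of the other product. So the graph is contained in one of the two matchings between the products. The two pairs of that matching are independent, and the term belonging to the other matching is zero. Both products have mean zero. This proves the formula, and the last claim follows by subtracting indices.
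\end{proof}

\begin{lemma}\label{C3}
Let $p\to\infty$ and $n=p^\vartheta$, where $0<\vartheta\le1$ is fixed. Put $q=4/\vartheta$. Then $a^2:=\E|V(R^\omega)|_q\to0$. If $|G^\omega|_\infty$ is large, then $|S^\omega|_\infty\approx|G^\omega|_\infty$.
\end{lemma}
\begin{proof}
Since $p^{1/q}=n^{1/4}$, Lemmas \ref{L3} and \ref{L4} give $a^2\le C(\Theta_Z^2+n^{1/4}n^{-1/3})\to0$. By Lemma \ref{L1}, $|R^\omega|_\infty=o_p(1)$. By \eqref{max}, $\E|V(G^\omega)|_\infty\le C$.

Choose $y=c\sqrt{\log p}$ so that $\Pp(|G^\omega|_\infty\ge y+1)\to1$. Fix $\eta>0$ and put $t=\eta/y$. By Lemma \ref{L2}, the probability that some $j$ has $|G^\omega_j|\ge y$ and $|R^\omega_j|\ge t$ is at most $C(1/y+a/\eta)\to0$. Suppose that there is no such $j$, that $|R^\omega|_\infty\le1$, and that $|G^\omega|_\infty\ge y+1$. Then the lags with $|G_j^\omega|<y$ have $|S^\omega_j|\le|G^\omega|_\infty$, and the other lags have $|S^\omega_j-G^\omega_j|<t$. So the two maxima differ by at most $\eta/y$. As $\eta$ is arbitrary, the claim follows.
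\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Constant $p$.} Consider the vector of the $S_j$ at the given lags together with lag zero; the lags may depend on $T$. Along a subsequence its covariance matrix converges, say to $\Sigma$. Take $n=T^{1/40}$. By \eqref{var} and Lemma \ref{L4}, $S-G\to0$ in $L^2$. Lemma \ref{C1}, applied to sines and cosines of linear forms, shows that $S$ converges in law to $N(0,\Sigma)$. The maximum modulus of a finite centered Gaussian vector that is not identically zero has a continuous distribution function. So (i) follows from P\'olya's theorem. For (ii), use
\begin{equation}\label{rho}
\sqrt T(\widehat\rho_j-\bar\rho_j)=S_j^\rho\,\bar\sigma_0/\widehat\sigma_0,\qquad\widehat\sigma_0=\bar\sigma_0+O_p(T^{-1/2}),
\end{equation}
along a subsequence on which $\bar\sigma_0$ and the $\bar\rho_j$ converge. In (iii) the centerings differ by $o(T^{-1/2})$.

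\emph{Part (i) for $p\to\infty$.} Let $c\le1$ be the constant of non-degeneracy, and take $n=p^\vartheta$ with $\vartheta=c/40$. By \eqref{var}, at least $p^c/2$ lags outside $\Lambda_2$ have $\Var G_j\ge c/2$ for large $T$. By Lemma \ref{C2}, each of them is correlated with at most $Cn^4$ of the others. So we can select $p^{c/2}$ of them that are pairwise uncorrelated. By (G1) and Lemma \ref{A1}(ii), $|\xi^G|_\infty$ is regular.

Since $n^{10}\le T^{1/4}$, Lemmas \ref{C1} and \ref{A1}(iv) give $D(|G|_\infty,|\xi^G|_\infty)\to0$. Thus $|G|_\infty$ is regular, and Lemma \ref{C3} yields $D(|S|_\infty,|\xi^G|_\infty)\to0$.

It remains to pass from $\xi^G$ to $\xi$. Let $(\xi^G,\xi^R)$ be centered Gaussian with the covariances of $(G,R)$, so that $\xi=\xi^G+\xi^R$ has the required law. By \eqref{rio} and Jensen's inequality, the vector $(\Var R_j)_j$ has $\ell^q$ norm at most $a^2$. Hence $\BB=\{j:\Var R_j>(\log p)^{-3}\}$ has at most $(\log p)^{3q}$ elements for large $T$. By (G1),
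\[
\max_{j\in\BB}(|\xi_j|+|\xi_j^G|)=O_p(\sqrt{\log\log p}),\qquad\max_{j\notin\BB}|\xi^R_j|=O_p(1/\log p).
\]
Lemma \ref{A1}(iii) gives $|\xi|_\infty\approx|\xi^G|_\infty$. This proves (i), and it shows that $|S|_\infty$ and $|\xi|_\infty$ are regular.

\emph{Part (ii) for $p\to\infty$.} By \eqref{cov}, $\sum_j|\bar\rho_j|\le C$. So $\BB=\{j\in\II:|\bar\rho_j|>1/\log p\}$ has at most $C\log p$ elements. Outside $\BB$ we have $|\bar\sigma_0S^\rho_j-S_j|\le|S_0|/\log p$. Therefore $(S_j)_{j\in\II}$ is non-degenerate, and (i) applies to it. By \eqref{max}, the maxima over $\BB$ are $O_p(\sqrt{\log\log p})$. Lemma \ref{A1}(iii) gives $\bar\sigma_0|S^\rho|_\infty\approx|S|_\infty$. In the same way $\bar\sigma_0|\zeta|_\infty\approx|\xi|_\infty$, where $\zeta_j=(\xi_j-\bar\rho_j\xi_0)/\bar\sigma_0$. The factor $\bar\sigma_0/\widehat\sigma_0$ in \eqref{rho} changes the maximum by $O_p(\sqrt{\log p/T})$. Now apply Lemma \ref{A1}(i).

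\emph{Part (iii) for $p\to\infty$.} By \eqref{bias}, the change of centering alters the maxima by $o(1/\sqrt{\log p})$, and the maxima are regular.
\end{proof}

The next lemma is used for both Theorem \ref{T2} and Theorem \ref{T3}. Let $\xi^\circ_j$, $j\in\HH$, be independent $N(0,v_j)$ variables.

\begin{lemma}\label{C4}
Assume the hypotheses of Theorem \ref{T2}(i). Let $\E\omega_i\omega_{i'}=\kappa(i-i')\in[0,1]$, where $\kappa(h)\to1$ for each $h$ and $\log p\sum_h(1-\kappa(h))\sigma_h^2\to0$. Let $\xi^\kappa$ be centered Gaussian with covariances $\Sigma_{jj'}=\E G_j^\omega G_{j'}^\omega$, where $n=p^\vartheta$. Then $|\xi^\circ|_\infty$ is regular. If $\vartheta$ is small enough, then $D(|\xi^\kappa|_\infty,|\xi^\circ|_\infty)\to0$.
\end{lemma}
\begin{proof}
\emph{Step 1: removing lags.} We have $c^2(1-j/T)\le v_j\le C(1-j/T)$. So $|\xi^\circ|_\infty\ge2c_1\sqrt{\log p}$ with probability tending to one, for some $c_1>0$, and it is regular. Let $\HH'$ consist of the $j\in\HH$ such that
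\[
j\notin\Lambda_2,\qquad2j\notin\Lambda_2,\qquad\log p<j\le(1-c_2)T .
\]
Each removed lag lies in a set of size $Cn^4$ or, by \eqref{var}, has variance at most $Cc_2$. Choose $c_2$ and $\vartheta$ small. By (G1), the maxima of $|\xi^\kappa_j|$ and $|\xi^\circ_j|$ over the removed lags are then below $c_1\sqrt{\log p}$ with probability tending to one. It therefore suffices to compare the maxima over $\HH'$, at thresholds $x\ge c_1\sqrt{\log p}$.

\emph{Step 2: covariances on $\HH'$.} By Lemma \ref{L4}, $|\gamma(i,i')-\sigma_{i-i'}|\le Cn^{-1/3}$. Both $|\gamma(i,i')|$ and $|\sigma_{i-i'}|$ are at most $g_X(i-i')$. So replacing $\gamma$ by $\sigma$ in Lemma \ref{C2} changes $\Sigma_{jj'}$ by $O(n^{-1/3})$. For $j=j'$ the second term of that lemma vanishes, and we get, uniformly in $j\in\HH'$,
\begin{equation}\label{diag}
\Sigma_{jj}=\frac1T\sum_h\kappa(h)(T-j-|h|)_+\sigma_h^2+O(n^{-1/3})=v_j+o(1/\log p).
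\end{equation}
For general $j,j'$ the second term contributes at most $\sum_hg_X(h+j')g_X(h-j)$. This is $o(1)$, because $j,j'>\log p$ and the tails of $g_X$ are uniformly small by \eqref{cond}. In the first term, the number of pairs with $i-i'=h$ is $T-\max(j,j')+O(|h|)$. Hence, uniformly on $\HH'$,
\[
\Sigma_{jj'}=\bigl(1-\max(j,j')/T\bigr)\beta(j-j')+o(1),\qquad\beta(r)=\sum_h\sigma_h\sigma_{h-r}.
\]
Let $r\ne0$ and $s_0=\lceil2\sup_T\Theta_X^2/c\rceil$. By \eqref{cov}, one of $|\sigma_r|,|\sigma_{2r}|,\dots,|\sigma_{s_0r}|$ is at most $\sigma_0/2$. Therefore
\[
\beta(0)-|\beta(r)|\ge\frac12\sum_h(|\sigma_h|-|\sigma_{h-r}|)^2\ge\frac{c^2}{8s_0}.
\]
Since $\beta(0)\le C$, all correlations on $\HH'$ have modulus at most $\varrho$ for large $T$, where $\varrho<1$ does not depend on $\vartheta$. By Lemma \ref{C2}, each coordinate is correlated with at most $Cn^4$ others. Being Gaussian, it is independent of the family of the remaining ones.

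\emph{Step 3: Poisson approximation.} Let $A_j=\{|\xi^\kappa_j|>x\}$, and let $u=\min(x/\sqrt{\Sigma_{jj}},\,x/\sqrt{\Sigma_{j'j'}})$ for $j\ne j'$. On $A_j\cap A_{j'}$, one of the four signed sums of the two standardized variables exceeds $2u$. Hence $\Pp(A_j\cap A_{j'})\le4\bar\Phi\bigl(u\sqrt{2/(1+\varrho)}\bigr)$. By (G4) there is $c_3>0$, not depending on $\vartheta$, such that
\[
\Pp(A_j)\le Cp^{-c_3},\qquad\Pp(A_j\cap A_{j'})\le Cp^{-c_3}\bigl(\Pp(A_j)+\Pp(A_{j'})\bigr).
\]
So the right side of \eqref{agg} is at most $Cn^4p^{-c_3}$, which tends to zero if $4\vartheta<c_3$. The same bound, with the same $\lambda$, holds for the independent variables $(\Sigma_{jj}/v_j)^{1/2}\xi_j^\circ$. By \eqref{diag}, their maximum modulus differs from $\max_{\HH'}|\xi_j^\circ|$ by $o_p(1/\sqrt{\log p})$. Lemma \ref{A1}(i) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
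(i) Take $\omega\equiv1$ and $\vartheta\le\min(c,1)/40$ small enough for Lemma \ref{C4}, so that $\xi^\kappa=\xi^G$. Non-degeneracy follows from \eqref{diag} and \eqref{var}. Lemmas \ref{C4}, \ref{C1} and \ref{A1}(iv) give $D(|G|_\infty,|\xi^\circ|_\infty)\to0$. By Lemma \ref{C3}, the same holds for $|S|_\infty$.

(ii) We have $cd/\log d\le N\le d$, so $\log N\sim\log d$. Let $u^2=2\log N-\log(\pi\log N)+2x$. Then $2N\bar\Phi(u)\to e^{-x}$. Put $s_j=(v_0/v_j)^{1/2}\ge1$. By (i), it suffices to show that $\sum_{j=1}^d\bar\Phi(s_ju)\sim N\bar\Phi(u)$.

Since $v_0-v_j=T^{-1}\sum_h\min(j,(T-|h|)_+)\sigma_h^2$, we have
\[
\frac jT\,v_0\le v_0-v_j\le\frac jT\,\beta(0).
\]
Also $v_0/\beta(0)\to1$ by \eqref{cond} and \eqref{cov}. Thus $s_j^2-1\ge j/T$ for all $j$. For fixed $A$, moreover, $s_j^2-1\sim j/T$ uniformly in $1\le j\le AT/\log d$. By (G4), $\bar\Phi(s_ju)/\bar\Phi(u)\sim e^{-j\log d/T}$ uniformly in this range. For large $T$ and all $j$, the same ratio is at most $e^{-j\log d/(2T)}$.

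If $d>AT/\log d$ and $A\ge1$, then $N\ge T/(2\log d)$, and the lags beyond $AT/\log d$ contribute at most $Ce^{-A/2}N$ to the sum of the ratios. Finally, $\sum_{j=1}^de^{-j\log d/T}\sim N$. Letting $A\to\infty$ proves the claim.
\end{proof}

\section{Proof of Theorem \ref{T3}}
Take $\omega=\varepsilon$ and $\kappa(h)=K(h/k_T)$. Then $\|\varepsilon_i\|_6\le2$ and $\sum_h\kappa(h)\le Ck_T$. Order symbols refer to the joint law of $(e,\varepsilon)$. Put $S_j^*=\sqrt T(\widehat\sigma^*_j-\widehat\sigma_j)$, so that
\[
S^*_j=S_j^\varepsilon-(\widehat\sigma_j-\sigma_j)\,T^{-1/2}\sum_{i=j+1}^T\varepsilon_i .
\]
The normalized sums of multipliers are Gaussian with variances at most $Ck_T$. By \eqref{max} and \eqref{bias}, $\max_j|\widehat\sigma_j-\sigma_j|=O_p(\sqrt{\log(2p)/T})$. Hence, also when lag zero is added,
\begin{equation}\label{star}
|S^*-S^\varepsilon|_\infty=O_p\bigl(\log(2p)\sqrt{k_T/T}\bigr)=o_p\bigl(1/\sqrt{\log2p}\bigr).
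\end{equation}

\emph{Step 1: the conditional covariances.} Let $J_{ij}=Y_iY_{i-j}-\E Y_iY_{i-j}$ for $j<i\le T$, and $J_{ij}=0$ otherwise. Given $e$, the vector $G^\varepsilon$ is centered Gaussian with covariances
\[
\widehat\Sigma_{jj'}=\frac1T\sum_{i,i'}\kappa(i-i')J_{ij}J_{i'j'},\qquad\E\widehat\Sigma_{jj'}=\Sigma_{jj'}:=\E G^\varepsilon_jG^\varepsilon_{j'} .
\]
We have
\[
T\Delta_k\widehat\Sigma_{jj'}=\sum_i\Delta_kJ_{ij}\sum_{i'}\kappa(i-i')J_{i'j'}+\sum_{i'}\Delta_kJ_{i'j'}\sum_i\kappa(i-i')J^{(k)}_{ij}.
\]
In each outer sum only $2|L|$ fixed indices contribute, and $|\Delta_kJ_{ij}|\le8n^2$. By \eqref{sum}, each inner sum has $L^r$ norm at most $Cn^3\sqrt{rk_T}$. At most $CTn$ values of $k$ matter. So \eqref{rio} with $r=2+\log p$ gives
\begin{equation}\label{conc}
\E\max_{j,j'}|\widehat\Sigma_{jj'}-\Sigma_{jj'}|\le Cn^7\log(2p)\sqrt{k_T/T}.
\end{equation}

\emph{Step 2: $p\to\infty$.} By \eqref{var}, non-degeneracy implies the condition on the lags in Theorem \ref{T2}(i), with a smaller constant. Take $n=p^\vartheta$, with $\vartheta$ small enough for Lemma \ref{C4} and at most one twentieth of the constant $c$ in \eqref{band}. Then \eqref{conc} is $o(\log^{-6}p)$. Let $D^*$ be the Kolmogorov distance with the first argument taken under $\Pp^*$. By (G3), Lemma \ref{A1}(iv) and Lemma \ref{C4},
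\[
D^*(|G^\varepsilon|_\infty,|\xi^\circ|_\infty)=o_p(1).
\]
In particular, $|G^\varepsilon|_\infty$ is large under the joint law. Lemma \ref{C3} and \eqref{star} now give $|S^*|_\infty\approx|G^\varepsilon|_\infty$. So there is $\eta_T=o(1/\sqrt{\log p})$ such that, by Markov's inequality,
\[
\Pp^*\bigl(\bigl||S^*|_\infty-|G^\varepsilon|_\infty\bigr|>\eta_T\bigr)=o_p(1).
\]
Since $|\xi^\circ|_\infty$ is regular, $D^*(|S^*|_\infty,|\xi^\circ|_\infty)=o_p(1)$. By Theorem \ref{T2}(i) and \eqref{bias}, $|\xi^\circ|_\infty$ also approximates $\max_j\sqrt T|\widehat\sigma_j-\sigma_j|$ in Kolmogorov distance. This proves the claim for the autocovariances.

For the autocorrelations, the proof of Theorem \ref{T1}(ii) shows that $(S_j)_{j\in\II}$ is non-degenerate and that $\sigma_0\max_j\sqrt T|\widehat\rho_j-\rho_j|\approx|S|_\infty$. In the bootstrap world,
\begin{equation}\label{rhostar}
\sqrt T(\widehat\rho_j^*-\widehat\rho_j)=(S_j^*-\widehat\rho_jS_0^*)/\widehat\sigma_0^* .
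\end{equation}
Here $S_0^*=O_p(1)$, $\widehat\sigma^*_0=\sigma_0+O_p(T^{-1/2})$ and $\max_j|\widehat\rho_j-\bar\rho_j|=O_p(\sqrt{\log(2p)/T})$. Apply Lemma \ref{A1}(iii) with $\BB=\{j:|\bar\rho_j|>1/\log p\}$, using \eqref{max} for $S^\varepsilon$. This gives $\sigma_0\max_j\sqrt T|\widehat\rho_j^*-\widehat\rho_j|\approx|S^*|_\infty$, and we conclude as before.

\emph{Step 3: constant $p$.} Add lag zero, and pass to a subsequence on which $\Cov(S)$, $\sigma_0$ and the $\bar\rho_j$ converge. Given $e$, the vector $S^\varepsilon$ is centered Gaussian, with covariance matrix $\widehat\Sigma^X$, say. By \eqref{star}, \eqref{rhostar} and the first part of the proof of Theorem \ref{T1}, it suffices to show that $\widehat\Sigma^X-\Cov(S)=o_p(1)$.

Fix $n$. By \eqref{var}, the entries of $\widehat\Sigma^X-\widehat\Sigma$ and of $\Cov(S)-\Cov(G)$ are at most $C\Theta_Z$ in $L^1$. By \eqref{conc}, $\widehat\Sigma-\Sigma=o_p(1)$. By \eqref{cond}, $L\subset[-r,r]$ for some $r\geq 1$ that depends only on $n$.

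We claim that $\E J_{ij}J_{i'j'}=0$ when $i>i'+4r$. If $j\le2r$, the two products are independent. If $j>2r$, then $Y_i$ has mean zero and is independent of the other three factors. This proves the claim. By symmetry,
\[
|\Sigma_{jj'}-\E G_jG_{j'}|\le Cr\max_{|h|\le4r}(1-\kappa(h))\to0 .
\]
Let $T\to\infty$ and then $n\to\infty$, and use Lemma \ref{L4}. \hfill$\square$

\end{document}
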